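# Knot Floer homology and fixed points via the Reidemeister trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni proved that the monodromy of a fibered knot is freely isotopic to a diffeomorphism with at most $r-1$ fixed points, where $r$ is the rank of knot Floer homology in the next-to-top Alexander grading. We prove this by an Euler characteristic computation in one Heegaard diagram. In that diagram the relevant chain complex splits over the Nielsen classes of the monodromy, and the Euler characteristics of the summands give the fixed point indices. No other Floer theory is used.

## 1. Introduction

Let $K$ be a fibered knot in a closed oriented $3$-manifold $Y$. Let $F$ be its fiber, of genus $g\ge1$, and let $\varphi$ be its monodromy, taken to be the identity near $\partial F$. Put $\mathbb F=\mathbb Z/2$ and
$$r=\dim\widehat{HFK}(Y,K,[F],g-1;\mathbb F).$$

**Theorem 1** (Ni [Ni2, Theorem 1.2]). *The monodromy $\varphi$ is freely isotopic to a diffeomorphism with at most $r-1$ fixed points.*

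The assumption $g\ge1$ is implicit in [Ni2], since $r=0$ when $F$ is a disk.

**Previous proofs.** Special cases are due to Baldwin–Hu–Sivek [BHS] and Ni [Ni1]. The proof in [Ni2] takes a connected sum with an auxiliary cable knot and performs zero-surgery. It then passes from Heegaard Floer homology through monopole Floer homology to symplectic Floer homology, using the isomorphisms of Kutluhan–Lee–Taubes and Lee–Taubes. Cotton-Clay's computation [CC] bounds the Nielsen number, and a theorem of Jiang–Guo [JG] finishes the proof.

Ghiggini–Spano [GS] give a second route. They identify the next-to-extremal knot Floer group with a version of symplectic Floer homology, by constructing an open–closed map and comparing two exact triangles. I know of no other approach, and recent applications such as [BHaS] quote these two.

**What is new.** We give a direct proof of the following inequality.

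**Theorem 2.** *The indices of the fixed point classes of $\varphi$ satisfy $\sum|\operatorname{ind}|\le r-1$.*

Theorem 1 follows at once by [JG], as in [Ni2]. The contribution is the proof. Its main point, Lemma 6, is that the Heegaard Floer complex itself splits over Nielsen classes in a suitable diagram. This removes the need for symplectic Floer homology and its computation, gauge theory, open–closed maps, exact triangles and surgery. We do not recover the isomorphisms of [Ni2, GS].

**Borrowed ideas.** The diagram is a four-pointed variant of the open book diagrams in [HKM, BV], and one half of it is modeled on the Auroux–Zarev piece (see [LOT]). Section 6 adapts the finger moves of Sarkar–Wang [SW], which Plamenevskaya [Pl] applied to open books. Lemma 3 is a special case of an inequality of Jiang–Wang–Zhang [JWZ]; we include an elementary proof.

## 2. Quoted results

### Knot Floer homology

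**(F1)** The group $\widehat{HFK}(Y,K,[F],i)$ vanishes for $|i|>g$ and has dimension one for $|i|=g$. Its dimension is unchanged by $i\mapsto-i$ and by reversing the orientation of $Y$ or $K$ [OS1, OS2]. Thus orientation conventions will not matter.

**(F2)** Take an admissible Heegaard diagram for $(Y,K)$ with basepoints $w_1,w_2,z_1,z_2$. Let $C$ be the complex counting disks that miss all four. Then
$$H_*(C)\cong\widehat{HFK}(Y,K)\otimes V,$$
where $V$ has two generators, in consecutive Alexander gradings. See [OS3, MOS], and [BVV, §2.1] for general $Y$.

The Alexander grading difference of generators $\mathbf x,\mathbf y$ is, up to a global sign, the intersection number of the Seifert surface with a cycle running from $\mathbf x$ to $\mathbf y$ along $\boldsymbol\alpha$ and back along $\boldsymbol\beta$. The *sign* of a generator is the sign of its permutation times the product of its local intersection signs. The differential reverses this sign.

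**(F3)** Call the diagram *nice* if every region without a basepoint is a bigon or a rectangle. In a nice diagram, if $\mathbf y$ occurs in $\partial\mathbf x$, then $\mathbf x$ and $\mathbf y$ are joined by an embedded bigon or rectangle missing the basepoints, and they agree away from its corners [SW, Theorem 3.3]. (The definition in [SW] exempts only the $w$-regions, but the proof uses only the regions occurring in the domain.)

### Nielsen theory

Let $\tilde F$ be the universal cover of $F$, with deck group $\pi$. The fixed point classes of $\varphi$ are indexed by the $\pi$-conjugacy classes $[\psi]$ of lifts $\psi:\tilde F\to\tilde F$ of $\varphi$. The class $[\psi]$ is the projection of $\operatorname{Fix}\psi$, and $\operatorname{ind}[\psi]$ is its fixed point index. The Nielsen number $N(\varphi)$ is the number of classes of nonzero index. See [Ji, Chapter I].

**(N1) The Reidemeister trace formula** [We, Hu]. Let $q:F\to\Gamma$ be a homotopy equivalence to a finite graph, and let $f:\Gamma\to\Gamma$ be cellular with $fq\simeq q\varphi$. Lifts of $\varphi$ correspond to lifts of $f$, so they act on the cellular chains of the tree $\tilde\Gamma$. Choose a lift $\tilde\sigma$ of each cell $\sigma$ of $\Gamma$. Then
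$$\sum_{[\psi]}\operatorname{ind}[\psi]\cdot[\psi]=\sum_\sigma(-1)^{\dim\sigma}\sum_\psi\langle\psi\tilde\sigma,\tilde\sigma\rangle\,[\psi],$$
where $\langle c,\tilde\sigma\rangle$ is the coefficient of $\tilde\sigma$ in the chain $c$.

**(N2) Realization** [JG]. The map $\varphi$ is freely isotopic to a diffeomorphism with $N(\varphi)$ fixed points. (For surfaces with boundary, [JG] realizes the relative Nielsen number. It equals $N(\varphi)$ here, because the identity of the circle $\partial F$ has no class of nonzero index.)

## 3. Two systems of arcs

Put $n=2g+1$. Identify $F$ with the double cover of the square $[0,n+1]^2$ branched at $(1,1),\dots,(n,n)$. Define the following preimages:

- $a_i$, of the vertical segment from $(i,i)$ to $(i,0)$;
- $b_j$, of the horizontal segment from $(j,j)$ to $(n+1,j)$;
- $I$, of the bottom side, and $J$, of the other three sides;
- the basepoints $w_1,w_2$, of $(0,0)$, and $z_1,z_2$, of $(n+1,0)$.

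Here is the square for $n=3$.

```
+---------------+
|               |
|           *---+ b3
|           |   |
|       *---+---+ b2
|       |   |   |
|   *---+---+---+ b1
|   |   |   |   |
w---+---+---+---z
    a1  a2  a3
```

Each of $I$ and $J$ consists of two arcs. The $a_i$ are disjoint arcs with ends on $I$, and the $b_j$ are disjoint arcs with ends on $J$. Write $\mathbf a$ and $\mathbf b$ for their unions. The following properties are read off from the square.

**(A)** Cutting $F$ along $\mathbf a$ gives two disks, each containing one component of $J$. Cutting along $\mathbf b$ gives two disks, each containing one component of $I$.

**(B)** We have $a_i\cap b_j=\emptyset$ for $j>i$, and $a_i\cap b_i$ is a single transverse point $c_i$.

**(C)** Cut $F$ along $\mathbf a\cup\mathbf b$. Every piece without a basepoint is a square with at most one side on $\partial F$. Every boundary segment without a basepoint is a side of such a square. At each $c_i$, two opposite quadrants lie in pieces containing $w$-basepoints.

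Orient the arcs so that $a_i\cdot b_i=+1$. Choose lifts $\tilde a_i,\tilde b_i\subset\tilde F$ that meet over $c_i$. Let $\tilde I,\tilde J$ be the full preimages of $I,J$.

### The fixed point indices

By (A), $F$ deformation retracts to $J\cup\mathbf b$. Collapsing each component of $J$ gives a graph $\Gamma$ with two vertices and edges $b_1,\dots,b_n$. The chain groups of $\tilde\Gamma$ are $H_0(\tilde J)$ and $H_1(\tilde F,\tilde J)$, with their natural actions by lifts of $\varphi$. Define a matrix $\Phi$ by
$$\Phi_{kj}=\sum_\psi\langle\psi\tilde b_j,\tilde b_k\rangle\,\psi,$$
summing over all lifts of $\varphi$.

Each component of $\tilde J$ is preserved by exactly one lift of $\varphi$, namely the lift fixing pointwise the boundary line containing that component. Since $\partial F$ is connected, these lifts are all conjugate. Let $\psi_0$ be one of them. Then (N1) reads
$$\sum_{[\psi]}\operatorname{ind}[\psi]\cdot[\psi]=2[\psi_0]-[\operatorname{tr}\Phi].\tag{1}$$

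**Lemma 3.** $\operatorname{ind}[\psi_0]\le0$.

*Proof.* Let $H\subset\pi$ be the centralizer of $\psi_0$. It is nontrivial, since it contains the deck translations of the boundary line fixed by $\psi_0$. The conjugates $h^{-1}\psi_0h$ correspond to the cosets $Hh$. So (N1) gives
$$\operatorname{ind}[\psi_0]=\sum_{\sigma\subset H\backslash\tilde\Gamma}(-1)^{\dim\sigma}\langle\psi_0\tilde\sigma,\tilde\sigma\rangle,$$
with finitely many nonzero terms. Choose a finite connected subgraph $S\subset H\backslash\tilde\Gamma$ containing all contributing cells and a cycle. A cycle exists because $H\ne1$.

Say that a vertex $v$ of $\tilde\Gamma$ with $\psi_0v\ne v$ *points along* the first edge of the path from $v$ to $\psi_0v$. This notion is $H$-equivariant. For an edge $e$ from $u$ to $v$, the chain $\psi_0e$ is the path from $\psi_0u$ to $\psi_0v$. Since $e$ separates the tree,
$$\langle\psi_0e,e\rangle=1-k(e),$$
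where $k(e)\in\{0,1,2\}$ is the number of ends of $e$ that point along $e$. Therefore
$$\operatorname{ind}[\psi_0]=\#\{\text{vertices of }S\text{ whose lifts are fixed}\}+\sum_{e\subset S}k(e)-\#\{\text{edges of }S\}.$$
Each vertex contributes at most $1$ in total to the first two terms. Hence $\operatorname{ind}[\psi_0]\le\chi(S)\le0$. ∎

## 4. The Heegaard diagram

Write $Y$ as $F\times[0,2]$, with $(x,2)\sim(\varphi(x),0)$ and with $\{x\}\times[0,2]$ collapsed for each $x\in\partial F$. Let $F_t$ be the page at height $t$. The surface $\Sigma=F_1\cup-F_0$ splits $Y$ into two handlebodies. Put
$$\alpha_i=\partial(a_i\times[0,1]),\qquad\beta_j=\partial(b_j\times[1,2]).$$
On $F_1$ these curves appear as $\mathbf a$ and $\mathbf b$. On $F_0$ they appear as $\mathbf a$ and $\varphi(\mathbf b)$, which we take to be transverse.

By (A), the disks bounded by these curves cut each handlebody into two balls, each carrying one $w$ and one $z$. The arcs $J$ miss $\boldsymbol\alpha$, the arcs $I$ miss $\boldsymbol\beta$, and $I\cup J=K$. So this is a four-pointed diagram for $(Y,K)$.

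The diagram is admissible. By (C), a periodic domain missing $w_1,w_2$ has multiplicities $0,m,0,-m$ around $c_i$. If it is nonnegative, then $m=0$, so neither $\alpha_i$ nor $\beta_i$ occurs in its boundary. This holds for every $i$, so the domain is zero.

**Lemma 4.** *After an isotopy of $\varphi$ supported in the interior of $F$, the diagram is nice.*

We prove this by finger moves in Section 6, and assume from now on that the diagram is nice.

Regard each point of $\alpha_i\cap\beta_j$ as an arrow $i\to j$. A generator is then a collection of disjoint cycles of arrows covering $\{1,\dots,n\}$. By (B):

$$\text{The only cycles with all arrows in }F_1\text{ are the loops }c_i.\tag{2}$$

Let $C_k\subset C$ be spanned by the generators with exactly $k$ points in $F_0$.

**Lemma 5.** *Each $C_k$ is a direct summand of the complex $C$, and $\dim H_*(C_1)=r+1$.*

*Proof.* The diagram presents $K$ with $J$ pushed into the $\alpha$-handlebody and $I$ pushed into the $\beta$-handlebody. Carried along by this push, the Seifert surface $F_{1/2}$ meets $\Sigma$ exactly in $I$. The $\beta$-curves miss $I$, and the $\alpha$-curves cross $I$ exactly when they pass between $F_0$ and $F_1$. By (F2), $k$ is therefore the Alexander grading, up to sign and shift.

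By (2), $C_0$ has the single generator $\{c_1,\dots,c_n\}$. So $H_*(C_0)$ is an extremal nonzero Alexander summand of $\widehat{HFK}(Y,K)\otimes V$, and $H_*(C_1)$ is the next one. By (F1), its dimension is $1+r$. ∎

## 5. Splitting over Nielsen classes

### Labels

Let $\Sigma^\circ$ be $\Sigma$ minus the basepoints, and let $\tilde F^\circ$ be $\tilde F$ minus their preimages. Form a surface $\hat\Sigma$ from $\tilde F^\circ\times\mathbb Z$ by gluing level $2k$ to level $2k+1$ along $\tilde I$, and level $2k+1$ to level $2k+2$ along $\tilde J$.

Let $G$ be the group of pairs $(\psi,k)$, where $\psi$ is a lift of $\varphi^k$. It acts on $\hat\Sigma$ by
$$(\psi,k)(x,m)=(\psi x,m-2k).$$
This makes $\hat\Sigma$ a regular cover of $\Sigma^\circ$ with deck group $G$, in which levels $0$ and $1$ are the universal covers of the two punctured pages. We identify $\pi$ with the elements having $k=0$, and lifts of $\varphi$ with those having $k=1$.

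The curves $\alpha_i$ and $\beta_j$ lift homeomorphically to the closed curves
$$\hat\alpha_i=\tilde a_i\times\{0,1\},\qquad\hat\beta_j=\tilde b_j\times\{1,2\}.$$
For $p\in\alpha_i\cap\beta_j$, define the *label* $\lambda(p)$ to be the unique element of $G$ such that the lift of $p$ on $\hat\alpha_i$ lies on $\lambda(p)\hat\beta_j$. Concretely:

- a point of $F_1$ with label $h\in\pi$ is the image of a point of $\tilde a_i\cap h\tilde b_j$;
- a point of $F_0$ has as its label a lift $\psi$ of $\varphi$, and is the image of a point of $\tilde a_i\cap\psi\tilde b_j$.

All points of $F_1$ have labels in $\pi$, and $\lambda(c_i)=1$.

By (2), a generator $\mathbf x$ of $C_1$ consists of one *main cycle*, containing its point in $F_0$, together with some loops $c_i$. The ordered product of the labels around the main cycle is a lift of $\varphi$. Changing the starting point changes this lift by $\pi$-conjugation. Denote its class by $[\mathbf x]$.

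**Lemma 6.** *If $\mathbf x,\mathbf y$ are generators of $C_1$ and $\mathbf y$ occurs in $\partial\mathbf x$, then $[\mathbf x]=[\mathbf y]$.*

*Proof.* By (F3), the generators are joined by a bigon or a rectangle in $\Sigma^\circ$. Being a disk, it lifts to $\hat\Sigma$.

A bigon therefore replaces one arrow $i\to j$ by another with the same label, which preserves the class.

A rectangle has corners
$$x:i\to j,\quad x':k\to l\quad\text{in }\mathbf x,\qquad\quad y:i\to l,\quad y':k\to j\quad\text{in }\mathbf y.$$
Lift it with one side on $\hat\alpha_i$. The two adjacent sides lie on $\lambda(x)\hat\beta_j$ and $\lambda(y)\hat\beta_l$. The fourth lies on $\gamma\hat\alpha_k$ for some $\gamma\in G$. Thus $\gamma\lambda(x')=\lambda(y)$ and $\gamma\lambda(y')=\lambda(x)$, so
$$\lambda(x)=\lambda(y)\lambda(x')^{-1}\lambda(y').\tag{3}$$

The two permutations differ by a transposition, so $i$ and $k$ lie in different cycles for exactly one of them. Since (3) did not use the direction of the differential, we may assume this one is $\mathbf x$. One of these two cycles is not the main cycle, so by symmetry we may assume $x'=c_k$ and $l=k$.

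Then $\mathbf y$ is obtained by deleting the loop $c_k$ and replacing the arrow $x:i\to j$ by the path $i\to k\to j$ with arrows $y,y'$. The resulting cycle has length at least two, so it is the main cycle of $\mathbf y$. The arrow $x$ lies on the main cycle of $\mathbf x$, since otherwise that cycle would also survive in $\mathbf y$. Finally, (3) becomes $\lambda(x)=\lambda(y)\lambda(y')$. So the product around the main cycle is unchanged. ∎

Hence $C_1=\bigoplus_{[\psi]}C_{[\psi]}$ as a complex, where $C_{[\psi]}$ is spanned by the generators of class $[\psi]$. Let $\chi(C_{[\psi]})$ be the signed count of these generators.

**Lemma 7.** $\displaystyle\sum_{[\psi]}\chi(C_{[\psi]})\cdot[\psi]=-[\operatorname{tr}\Phi]$.

*Proof.* Record the arrows in $F_1$ and in $F_0$ in two matrices over $\mathbb Z[G]$:
$$T_{ij}=\sum_{h\in\pi}(\tilde a_i\cdot h\tilde b_j)\,h,\qquad M_{ij}=\sum_\psi(\tilde a_i\cdot\psi\tilde b_j)\,\psi.$$
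The arc $\tilde a_i$ misses $\tilde J$, so intersection with it is a homomorphism on $H_1(\tilde F,\tilde J)$. Expanding $\psi\tilde b_j$ in the basis $\{h\tilde b_k\}$ gives
$$\tilde a_i\cdot\psi\tilde b_j=\sum_{k,h}(\tilde a_i\cdot h\tilde b_k)\,\langle h^{-1}\psi\tilde b_j,\tilde b_k\rangle.$$
That is, $M=T\Phi$.

By (B), $T=1+U$ with $U$ strictly lower triangular. A generator of $C_1$ is determined by its main cycle. This is an arbitrary strictly descending path $i_0\to\cdots\to i_m$ of arrows in $F_1$, with $m\ge0$, followed by an arrow $i_m\to i_0$ in $F_0$. These cycles are exactly the terms of $\operatorname{tr}(U^mM)$, when each matrix entry is expanded as a sum over intersection points.

The permutation of such a generator has sign $(-1)^m$. On $F_0$, the orientations of the surface and of both arcs are reversed, so the local sign in $\Sigma$ is opposite to the one recorded in $M$. The signed count of generators, sorted by class, is therefore
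$$-\sum_{m\ge0}(-1)^m[\operatorname{tr}(U^mM)]=-[\operatorname{tr}(T^{-1}M)]=-[\operatorname{tr}\Phi].\qquad∎$$

### Proof of Theorems 1 and 2

By (1) and Lemma 7,
$$\chi(C_{[\psi]})=\begin{cases}\operatorname{ind}[\psi]&\text{if }[\psi]\ne[\psi_0],\\ \operatorname{ind}[\psi_0]-2&\text{if }[\psi]=[\psi_0].\end{cases}$$
Lemmas 5, 6 and 3 now give
$$r+1=\sum_{[\psi]}\dim H_*(C_{[\psi]})\ \ge\ \sum_{[\psi]}|\chi(C_{[\psi]})|=2+\sum_{[\psi]}|\operatorname{ind}[\psi]|.$$
This is Theorem 2. In particular $N(\varphi)\le r-1$, and (N2) gives Theorem 1. ∎

## 6. Proof of Lemma 4

We work in $F_0=F$ and isotope $\mathbf b'=\varphi(\mathbf b)$ away from the boundary. By isotopy extension, this amounts to isotoping $\varphi$.

Call the pieces of $F$ cut along $\mathbf a\cup\mathbf b'$ *faces*. By (A), they are disks. A face is *marked* if it contains a basepoint. By (A) again, every face can be joined to a marked face by a path crossing only $\mathbf a$, and also by a path crossing only $\mathbf b'$.

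Color the sides in $\mathbf a\cup J$ red and those in $\mathbf b'\cup I$ blue. The colors alternate around an unmarked face. If such a face has $2m$ sides, its *badness* is $\max(m-2,0)$, and it is *bad* if $m\ge3$.

By (C), a region of $\Sigma$ without a basepoint is either a square in $F_1$ or an unmarked face with a square attached along each of its sides in $\partial F$. Attaching these squares does not change the number of corners. So it suffices to eliminate bad faces.

### The move

Let $\eta$ be an embedded arc in the interior of $F$, in general position, with the following properties.

- It starts in a marked face, crosses one or more strands of $\mathbf b'$, and then crosses one or more strands of $\mathbf a$.
- Between consecutive crossings, it joins distinct sides of an unmarked face.
- In the face $R$ where it passes from $\mathbf b'$ to $\mathbf a$, these two sides are not adjacent.

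Push the crossed strands of $\mathbf b'$ along $\eta$ as thin nested fingers, past the last strand of $\mathbf a$, stopping just short of the endpoint. The effects are as follows.

1. The face $R$, with $2m$ sides, is cut into faces with $2m_1$ and $2m_2$ sides, where $m_1+m_2=m+1$. Nonadjacency gives $m_1,m_2\ge2$. The total badness drops by one.
2. Each other passage of $\eta$ through a face cuts it in two, with $m_1+m_2=m+2$ and $m_1,m_2\ge2$. The total badness is unchanged. If a face is traversed repeatedly, apply these counts one cut at a time, beginning with the cut in item 1.
3. The additional thin faces along the fingers are rectangles, except for one bigon at the innermost tip.
4. The faces containing the ends of $\eta$ gain two sides for each end.

The starting face is marked. Hence the move lowers the total badness by one, unless the face containing the endpoint of $\eta$ is bad afterwards. In that case the total badness is unchanged.

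Call a position of $\mathbf b'$ *optimal* if it minimizes the total badness.

### Step 1: In an optimal position, no bad face has a side in $J$

Suppose a bad face $R$ has a side $e\subset J$. Take a path from $R$ to a marked face that crosses only $\mathbf a$, as few times as possible. It leaves $R$ through a red side $t\ne e$. Since $R$ has at least six sides, one of the two sides adjacent to $e$ is not adjacent to $t$. Call it $s$; it lies in $\mathbf b'$.

Take a second path that leaves $R$ through $s$ and runs parallel and very close to $J$, until it first enters a marked face. It does reach one, because the ends of $J$ are basepoints. It crosses only $\mathbf b'$.

Start both paths near the midpoint of $e$, and keep the first otherwise outside a thin collar containing the second. The reverse of the second path followed by the first is an arc $\eta$ as above. It ends in a marked face, so the move lowers the total badness. This is a contradiction.

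### Step 2: In an optimal position, there are no bad faces

Define the *depth* of a face to be the least number of crossings in a path that reaches it from a marked face and crosses only $\mathbf b'$. Suppose optimal positions have bad faces. Among all optimal positions and all their bad faces, choose a face $R$ of least depth $d$.

Take a path realizing this depth. It starts in a marked face, passes through distinct unmarked faces $R_1,\dots,R_d=R$, and enters $R$ through a side $s$. Since $R$ is bad, it has a red side not adjacent to $s$. By Step 1, that side lies in $\mathbf a$.

Extend the path across that side. Continue crossing $\mathbf a$, always leaving a face by a side other than the one of entry. Stop just after entering the first face $R'$ that

- is marked or is a bigon, or
- is one of $R_1,\dots,R_{d-1}$, or
- has a side in $J$.

Any other face has at least two sides in $\mathbf a$, so the path can be continued until this happens. The extension stays in one disk of $F$ cut along $\mathbf b'$, and each strand of $\mathbf a$ separates that disk. So it never repeats a face or returns to $R$, and it must stop. The whole path is an arc $\eta$ as above.

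Perform the move. By optimality, the new position is also optimal, and the face $R''$ containing the endpoint of $\eta$ is bad. Thus $R'$ was neither marked nor a bigon.

If $R'=R_k$ with $k<d$, then $R''$ comes from one of the two halves of $R_k$. A parallel copy of the initial part of $\eta$, on the appropriate side and outside the fingers, reaches $R''$ with $k$ crossings. This contradicts the choice of $d$.

Otherwise $R'$ has a side in $J$ and was not cut by the move. Then $R''$ has a side in $J$, contradicting Step 1. ∎
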